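\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The strong coupling limit of the multi-polaron, uniformly in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the ground state energy of $N$ Fr\"ohlich polarons with the Pekar-Tomasevich energy. In the physical regime $U/\alpha>2$ we prove that their difference lies between $cN$ and $CN$ for all $N$ and all $\alpha\geq1$, with or without Fermi statistics. Without statistics we also compute the limit of this difference as $\alpha\to\infty$, uniformly per particle, with no assumption of uniqueness or non-degeneracy of minimizers. For fixed $N$ the same results hold for every $U/\alpha\geq0$. One ingredient of the proof is that for $U>2\alpha$ only a bounded number of polarons can bind.
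\end{abstract}

\maketitle

\section{Introduction and Main Results}

An electron in an ionic crystal polarizes the lattice around it and is attracted by the polarization. Fr\"ohlich \cite{Fr} described this by coupling the electron to a field of dispersionless phonons. When several electrons are present, the phonons produce an attraction which competes with the Coulomb repulsion. We study the ground state energy of this system when the coupling is strong and the number of electrons is arbitrary.

Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, let $H_f$ be its number operator, and put $\phi(f)=a(f)+a^*(f)$. The $N$-polaron Hamiltonian is the quadratic form
\begin{equation}
H^{(N)}_U=T+UV_C-\sqrt\alpha\,\phi(W)+H_f
\end{equation}
on $\mathcal H_N\otimes\F$, where
\[
T=\sum_{i=1}^Np_i^2,\qquad V_C=\sum_{i<j}\frac1{|x_i-x_j|},\qquad W=\sum_{i=1}^Nw_{x_i},\qquad w_x(y)=\frac{\pi^{-3/2}}{|x-y|^{2}}.
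\]
The Fourier transform of $w_x$ is the usual form factor $e^{-ikx}/(\sqrt2\pi|k|)$, and $\av{w_x,w_y}=|x-y|^{-1}$. The electron space $\mathcal H_N$ is either $L^2(\R^{3N})$ (\emph{no statistics}) or $\bigwedge^NL^2(\R^3;\mathbb C^q)$ (fermions with a fixed number $q$ of spin states). We write $E^{(N)}_U(\alpha)$ for the ground state energy and keep the ratio $\nu=U/\alpha\geq0$ fixed. The physical regime is $\nu>2$.

Pekar \cite{P} predicted that for large $\alpha$ the phonons may be treated classically. After scaling, this leads to the Pekar-Tomasevich (PT) functional
\begin{equation}
\mathcal P[\psi]=\av{\psi,(T+\nu V_C)\psi}-\iint\frac{\rho_\psi(x)\rho_\psi(y)}{|x-y|}\,\d x\,\d y ,
\end{equation}
where $\rho_\psi$ is the one-particle density. Let $\E^{(N)}_\nu$ be its infimum over normalized $\psi\in\mathcal H_N$. Product trial states give $E^{(N)}_U(\alpha)\leq\alpha^2\E^{(N)}_\nu$. Both energies are subadditive in $N$ \cite{GM,FLST}. We are interested in the size of
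\begin{equation}
\Delta^{(N)}_\nu(\alpha)=\alpha^2\E^{(N)}_\nu-E^{(N)}_{\nu\alpha}(\alpha).
\end{equation}

For $N=1$, Donsker and Varadhan \cite{DV} showed that $\Delta=o(\alpha^2)$, and Lieb and Thomas \cite{LT} that $\Delta=O(\alpha^{9/5})$. Brooks and Seiringer \cite{BS} proved that $\Delta$ converges to an explicit constant, after the corresponding results for confined polarons in \cite{FS,FeS}.

Much less has been known for $N\geq2$. Building on work of Miyao and Spohn \cite{MS} on the bipolaron, Anapolitanos and Landon \cite{AL} proved, without statistics, that $\Delta\leq C\alpha^{9/5}N^{9/5}$ if $\nu>2$ and $\alpha>\epsilon N^4$, and that $\Delta\leq C\alpha^{42/23}N^3$ for all $\nu>0$. They asked whether $\Delta\leq C\alpha^{9/5}N$ for $\nu>2$, which would allow the limits $N\to\infty$ and $\alpha\to\infty$ to be interchanged. Wellig \cite{W} included external fields. Anapolitanos and Hott \cite{AH} treated fermions in external fields with an error $C\alpha^{42/23}N^{82/30}$, and remarked that the power of $N$ can be lowered to $45/23$ for $\nu>2$ without fields. To our knowledge, no power of $\alpha$ below $9/5$ has been obtained for any $N\geq2$, and no bound on the relative error that is uniform in $N$ for $\nu>2$.

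Our main result determines the order of $\Delta$.

\begin{Theorem}\label{main}
The following hold with or without Fermi statistics.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item For every $\nu>2$ there are constants $c_\nu,C_\nu>0$ such that for all $N\in\mathbb N$ and $\alpha\geq1$,
\begin{equation}\label{eq:main1}
\alpha^2\E^{(N)}_\nu-C_\nu N\leq E^{(N)}_U(\alpha)\leq\alpha^2\E^{(N)}_\nu-c_\nu N .
\end{equation}
\item For every $\nu\geq0$ and $N\in\mathbb N$ there are constants $c_{N,\nu},C_{N,\nu}>0$ such that for all $\alpha\geq1$,
\begin{equation}\label{eq:main2}
c_{N,\nu}\leq\Delta^{(N)}_\nu(\alpha)\leq C_{N,\nu}.
\end{equation}
Moreover, there is an absolute constant $C$ such that for all $\nu\geq0$, $N\in\mathbb N$ and $\alpha\geq1$,
\begin{equation}\label{eq:main3}
\Delta^{(N)}_\nu(\alpha)\leq C\alpha N^{3/2}\sqrt{\log(2\alpha N)}.
\end{equation}
\end{enumerate}
\end{Theorem}

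In particular, the question of \cite{AL} has a positive answer, and the factor $\alpha^{9/5}$ can be dropped altogether. The uniformity in $N$ comes from the next theorem.

\begin{Theorem}\label{clusters}
Let $\nu>2$ and $\alpha_0>0$. There is an $N_c$ such that, with or without Fermi statistics, for all $\alpha\geq\alpha_0$ and $N>N_c$,
\begin{equation}
E^{(N)}_U(\alpha)=\min_{1\leq k<N}\big(E^{(k)}_U(\alpha)+E^{(N-k)}_U(\alpha)\big).
\end{equation}
\end{Theorem}

Frank, Lieb, Seiringer and Thomas \cite{FLST} asked whether a large system with $U>2\alpha$ becomes a gas of bipolarons or coalesces into a single bound state. Theorem \ref{clusters} excludes the second possibility: the energy is always that of a gas of clusters of bounded size. The two theorems and subadditivity give

\begin{corollary}
Let $\nu>2$, and let $N_c$ correspond to $\alpha_0=1$. Then
\[
\lim_{N,\alpha\to\infty}\frac{E^{(N)}_U(\alpha)}{N\alpha^2}=\min_{n\leq N_c}\frac{\E^{(n)}_\nu}{n},
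\]
whether the limits are taken jointly or one after the other.
\end{corollary}

Without statistics we can also compute the limit of $\Delta$. For real $f,\sigma\in L^2(\R^3)$ put
\begin{equation}\label{eq:hsigma}
V_f(x)=\av{f,w_x},\qquad W_f=\sum_iV_f(x_i),\qquad h_\sigma=T+\nu V_C-2W_\sigma+\|\sigma\|^2 .
\end{equation}
With $\sigma_\psi=\int w_x\rho_\psi(x)\,\d x$ we have, for normalized $\psi$,
\begin{equation}\label{eq:lin}
\av{\psi,h_\sigma\psi}=\mathcal P[\psi]+\|\sigma-\sigma_\psi\|^2,\qquad\text{and hence}\qquad h_\sigma\geq\E^{(N)}_\nu .
\end{equation}
A minimizer $\psi$ of $\mathcal P$ is therefore a ground state of $h_{\sigma_\psi}$. We will see that its eigenvalue is simple and isolated. Let $R$ be the reduced resolvent at this eigenvalue, and define an operator $K_\psi$ on real $L^2(\R^3)$ and a number $b(\psi)$ by
\begin{equation}\label{eq:K}
\av{f,K_\psi f}=4\av{W_f\psi,RW_f\psi},\qquad b(\psi)=\tfrac12\Tr\big(1-\sqrt{1-K_\psi}\big).
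\end{equation}
The operator $K_\psi$ is trace class and $0\leq K_\psi\leq1$. A \emph{cluster decomposition} of $N$ is a family $(\psi_1,\dots,\psi_m)$, $m\geq1$, in which $\psi_j$ minimizes the $n_j$-particle functional, $\sum n_j=N$ and $\sum\E^{(n_j)}_\nu=\E^{(N)}_\nu$. Let $B^{(N)}_\nu$ be the supremum of $\sum_jb(\psi_j)$ over all cluster decompositions of $N$.

\begin{Theorem}\label{second}
Assume that there is no statistics. For every $\nu\geq0$ and $N\in\mathbb N$, cluster decompositions exist, $B^{(N)}_\nu$ is finite, and
\begin{equation}\label{eq:second}
E^{(N)}_U(\alpha)=\alpha^2\E^{(N)}_\nu-B^{(N)}_\nu+o(1)\qquad\text{as }\alpha\to\infty.
\end{equation}
If $\nu>2$, then
\begin{equation}\label{eq:uniform}
\lim_{\alpha\to\infty}\ \sup_N\ \frac1N\Big|E^{(N)}_U(\alpha)-\alpha^2\E^{(N)}_\nu+B^{(N)}_\nu\Big|=0 .
\end{equation}
\end{Theorem}

For $N=1$, \eqref{eq:second} is the result of \cite{BS}, where a rate of convergence is also given. That proof uses the uniqueness of the minimizer and the non-degeneracy of its Hessian. Neither is known for general $N$ and $\nu$, and we use neither.

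Let us say what we do not prove. In the regime $\nu\leq2$ we do not determine the growth of $C_{N,\nu}$ in $N$, and we do not expect \eqref{eq:main3} to be sharp. We do not prove Theorem \ref{second} for fermions, for which the ground state of $h_{\sigma_\psi}$ may be degenerate. External fields are not considered.

\subsection{Outline of Proof}
To prove Theorem \ref{clusters} we cut the system with a plane. Electrons on opposite sides share only those phonon modes whose potential is harmonic off the plane. These modes can be eliminated by completing a square, which leaves a net repulsion $(\nu-2)/|x_i-x_j|$. Splitting the phonon field along a plane goes back to the appendix of \cite{FLST}. We then average over all planes, as Frank, Killip and Nam \cite{FKN} did for the liquid drop model. The gain is of order $N^2$ and the cost is $O(N^{3/2})$.

For a single cluster we do not use the block modes of \cite{LT}. We add to the energy $t-1$ times the variance of the phonon field, and minimize. The mere fact that the resulting state is a minimizer forces every mode to be sub-Gaussian, and this also breaks the translation invariance. The estimate is in the spirit of Gaussian domination \cite{DLS} and of the approximating Hamiltonian method (see \cite{BT}), and its proof uses Herbst's argument. It shows that the energy has $t$-derivative $O((t-1)^{-1/2})$, which is integrable, so the penalty can be removed again. Theorem \ref{second} follows by expanding at fixed $t>1$ and letting $t\downarrow1$ at the end.

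\section{Proof of Theorems 1 and 2}

Put $\hbar=1/\alpha$. By scaling, $\alpha^{-2}H^{(N)}_U$ is unitarily equivalent to
\[
\HH=T+\nu V_C-\hbar\phi(W)+\hbar^2H_f .
\]
We write $e_N$ for its ground state energy and $\E_N=\E^{(N)}_\nu$. For $N\geq2$ let
\[
\tilde e_N=\min_{1\leq k<N}(e_k+e_{N-k}),\qquad\delta_N=\tilde e_N-e_N\geq0 .
\]
The expectation in a normalized state $\Psi$ is denoted by $\av{\cdot}_\Psi$. Phonon modes $f,\sigma$ are always real. The Weyl transformation $a\mapsto a+\sigma/\hbar$ turns $\HH$ into
\begin{equation}\label{eq:weyl}
h_\sigma-\hbar\phi(W-\sigma)+\hbar^2H_f .
\end{equation}

We recall the device of Lieb and Yamazaki \cite{LY}. For $\Lambda>0$, separating the momenta $|k|\leq\Lambda$ from the rest gives
\begin{equation}\label{eq:split}
w_x=w_x^<+\dv_xz_x,\qquad\|w_x^<\|^2=\frac{2\Lambda}\pi,\qquad\|z_x\|^2=\frac2{\pi\Lambda},
\end{equation}
and an integration by parts gives
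\begin{equation}\label{eq:LY}
|\av{\Phi,\phi(w_{x_i})\Phi}|\leq\|\phi(w^<_{x_i})\Phi\|\,\|\Phi\|+2\|\phi(z_{x_i})\Phi\|\,\|\nabla_i\Phi\| .
\end{equation}
Now use $\|\phi(f)\Phi\|\leq2\|f\|\,\|(H_f+1)^{1/2}\Phi\|$ and take $\Lambda$ to be a large multiple of $N$. For $\hbar\leq1$ this yields
\begin{equation}\label{eq:apriori}
\HH\geq\tfrac12(T+\hbar^2H_f)-CN^3,\qquad h_\sigma\geq\tfrac12(T+\|\sigma\|^2)-CN^3 ,
\end{equation}
where the second bound is the expectation of the first in a coherent state. We also have
\[
V_f(x_i)u=\av{f,w^<_{x_i}}u+\dv_i(\av{f,z_{x_i}}u)-\av{f,z_{x_i}}\cdot\nabla_iu .
\]
Summing over an orthonormal basis of $f$'s, we see that the map $S_uf=(T+1)^{-1/2}W_fu$ is Hilbert-Schmidt, with
\begin{equation}\label{eq:HS}
\|S_u\|_{HS}\leq C_N\|u\|_{H^1}.
\end{equation}
Finally, $V_f=\sqrt{4\pi}(-\Delta)^{-1/2}f$. Thus $f\mapsto V_f$ is a multiple of an isometry onto $\dot H^1(\R^3)$, and $\|V_f\|_6\leq C\|f\|$.

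\medskip
{\bf Step 1} (Localization).
Let $\{\chi_y\}$ be a locally finite family of smooth real functions on $\R^3$, indexed by points $y$, with $\sum_y\chi_y^2=1$. For an unordered $N$-tuple $\y$ of indices, with repetitions allowed, let
\[
G_\y(x_1,\dots,x_N)=\Big(\sum\prod_{i=1}^N\chi_{y_i}(x_i)^2\Big)^{1/2},
\]
where the sum is over the distinct orderings $(y_1,\dots,y_N)$ of $\y$. This is a variant of the symmetrized localization of Lieb and Loss that is used in \cite{AH}. The functions $G_\y$ are symmetric, so they preserve the statistics, and $\sum_\y G_\y^2=1$. By the Schwarz inequality, $\sum_\y|\nabla G_\y|^2\leq\sum_{i,y}|\nabla\chi_y(x_i)|^2$. The IMS formula therefore gives
\begin{equation}\label{eq:IMS}
\av{\HH}_\Psi\geq\sum_\y\av{G_\y\Psi,\HH\,G_\y\Psi}-\sum_{i,y}\av{|\nabla\chi_y(x_i)|^2}_\Psi .
\end{equation}

We say that a state is \emph{located at $\y$ with radii $r_i$} if it vanishes unless, after a permutation of the electrons, $x_i\in B(y_i,r_i)$ for all $i$. The \emph{$L$-grid} is a partition indexed by $y\in L\mathbb Z^3$, with $\chi_y$ supported in $y+[-L,L]^3$ and $\sum_y|\nabla\chi_y|^2\leq CL^{-2}$. Applying \eqref{eq:IMS} with the $L$-grid to an approximate ground state, we obtain

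\begin{proposition}\label{prop:loc}
For every $L>0$ there is a normalized $\Psi$, located at some $\y$ with radii $2L$, such that $\av{\HH}_\Psi\leq e_N+CN/L^2$.
\end{proposition}

{\bf Step 2} (Removing the interaction across a plane).
Let $\Sigma$ be a plane, $d(x)$ the distance from $x$ to $\Sigma$, and $x^*$ the mirror image of $x$. Let $V_\Sigma$ be the sum of $|x_i-x_j|^{-1}$ over the pairs $i<j$ that are separated by $\Sigma$.

\begin{lemma}\label{lem:plane}
Let $\Phi$ be normalized and located at $\y$ with radii $r_i\leq d(y_i)/20$, and suppose that $\y$ has points on both sides of $\Sigma$. Then, for all $\hbar>0$,
\[
\av{\HH}_\Phi\geq\tilde e_N+(\nu-2)\av{V_\Sigma}_\Phi-C\sum_{i,j=1}^N\frac{r_ir_j}{\big(d(y_i)+d(y_j)+|y_i-y_j|\big)^3}.
\]
\end{lemma}

\begin{proof}
Call the two sides of $\Sigma$ left and right, and let $k$ of the points $y_i$ be on the left. The state $\Phi$ is a sum of pieces with separated supports, according to which electrons are on the left. It suffices to treat one piece. After relabelling, this piece lies in $\mathcal H_k\otimes\mathcal H_{N-k}\otimes\F$ and the first $k$ electrons are on the left.

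Let $\mathfrak k_-$ be the space of modes $f$ for which $V_f$ vanishes on the right, and let $\mathfrak k_+$ be its mirror image. These spaces are orthogonal. The orthogonal complement $\mathfrak k_0$ of their sum consists of the $f$ for which $V_f$ is harmonic off $\Sigma$. By Poisson's formula, for $f\in\mathfrak k_0$ and $x\notin\Sigma$ we have $V_f(x)=\av{f,\beta_x}$, where $\beta_x\in\mathfrak k_0$ is determined by
\[
V_{\beta_x}(x')=\av{\beta_x,\beta_{x'}}=\min\big\{|x-x'|^{-1},|x^*-x'|^{-1}\big\}.
\]
Put $\beta_-=\sum_{i\leq k}\beta_{x_i}$ and $\beta_+=\sum_{i>k}\beta_{x_i}$, so that $\av{\beta_-,\beta_+}=V_\Sigma$. Correspondingly $\F=\F_-\otimes\F_+\otimes\F_0$, and on the states under consideration
\[
\HH=\HH_-+\HH_++\nu V_\Sigma+\big[\hbar^2H_f|_{\F_0}-\hbar\phi(\beta_-+\beta_+)\big].
\]
Here $\HH_-$ is the Hamiltonian of the left electrons coupled to the modes in $\mathfrak k_-$ only, and similarly for $\HH_+$. The bracket is at least $-\|\beta_-+\beta_+\|^2$, and so
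\[
\HH\geq(\HH_--\|\beta_-\|^2)+(\HH_+-\|\beta_+\|^2)+(\nu-2)V_\Sigma .
\]

Let $\bar\beta_\pm$ be the sum of $\beta_{y_i}$ over the centers on the corresponding side. Evaluate the full $k$-polaron Hamiltonian in states that are the vacuum in $\F_+$ and the coherent state of $\bar\beta_-/\hbar$ in $\F_0$. This gives $\HH_--2\av{\beta_-,\bar\beta_-}+\|\bar\beta_-\|^2\geq e_k$, that is,
\[
\HH_--\|\beta_-\|^2\geq e_k-\|\beta_--\bar\beta_-\|^2 .
\]
The same holds on the right, with $e_{N-k}$.

At any configuration in the support, order the centers so that $x_i\in B(y_i,r_i)$. For $i,j$ on the same side, $\av{\beta_{x_i}-\beta_{y_i},\beta_{x_j}-\beta_{y_j}}$ is a mixed second difference of $|x^*-x'|^{-1}$. Since $|y_i^*-y_j|\geq\max\{d(y_i)+d(y_j),|y_i-y_j|\}$, it is bounded by $Cr_ir_j|y_i^*-y_j|^{-3}$. The lemma follows.
\end{proof}

If $\diam\y\geq80NL$, some plane has points of $\y$ on both sides and is at distance at least $40L$ from all of them. Hence, for all $\nu\geq0$,
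\begin{equation}\label{eq:far}
\av{\HH}_\Phi\geq\tilde e_N-CN^2/L\quad\text{if $\Phi$ is located at $\y$ with radii $2L$ and }\diam\y\geq80NL .
\end{equation}

{\bf Step 3} (Bounding the size of a cluster).
We now prove Theorem \ref{clusters}. We use the stability bound of \cite[Theorem 3 and the end of Section 3]{FLST}: for $\nu'>2$,
\[
E^{(N)}_{\nu'\alpha}(\alpha)\geq-C_{\nu'}(1+\alpha^2)N .
\]
(The dependence on $\alpha$ is obtained by taking the localization function there on a length scale proportional to $1/\alpha$.) With $\nu'=1+\nu/2$ this gives a constant $A=A(\nu,\alpha_0)\geq1$ such that
\begin{equation}\label{eq:VC}
\av{V_C}_\Psi\leq AN\qquad\text{whenever }\av{\HH}_\Psi\leq1 .
\end{equation}
Put $s=1/(32A)$.

We claim that for every plane $\Sigma$ and every normalized $\Psi$,
\begin{equation}\label{eq:cut}
\av{\HH-e_N}_\Psi\geq(\nu-2)\big\langle V_\Sigma\,1_{\{\min_id(x_i)\geq2s\}}\big\rangle_\Psi-C_s\sum_{i,j}\big\langle(1+d(x_i)+|x_i-x_j|)^{-3/2}\big\rangle_\Psi .
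\end{equation}
To see this, let $r(x)=\frac1{50}s^{1/4}(s+d(x))^{3/4}$, a function with Lipschitz constant less than $1/50$. Take a maximal disjoint family of balls $B(y,r(y)/5)$. The balls $B(y,r(y)/2)$ cover $\R^3$, and the balls $B(y,r(y))$ have bounded overlap. There is thus a partition with $\chi_y$ supported in $B(y,r(y))$ and
\[
\sum_y|\nabla\chi_y(x)|^2\leq Cr(x)^{-2}\leq C_s(1+d(x))^{-3/2}.
\]
We insert it in \eqref{eq:IMS}. The localization error is covered by the terms $i=j$ in \eqref{eq:cut}.

If some $y_i$ has $d(y_i)<s$, then $\min_id(x_i)<2s$ on the support of $G_\y$. If all $d(y_i)\geq s$ and all $y_i$ are on one side, then $V_\Sigma=0$ on this support. In both cases we just use $\HH\geq e_N$. In the remaining case $r(y_i)\leq d(y_i)/25$, so Lemma \ref{lem:plane} applies. Since $r(y_i)\leq d(y_i)^{3/4}$, the $(i,j)$ error term in that lemma is at most
\[
C\big(d(y_i)+d(y_j)+|y_i-y_j|\big)^{-3/2}\leq C_s(1+d(x_i)+|x_i-x_j|)^{-3/2}
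\]
for $x_i\in B(y_i,r(y_i))$ and $x_j\in B(y_j,r(y_j))$. As $\tilde e_N\geq e_N$, this proves \eqref{eq:cut}.

Now suppose that $\delta_N>0$, and let $\Psi$ be the state of Proposition \ref{prop:loc} with $L$ large. By \eqref{eq:far} we have $\diam\y<80NL$. After a translation, all electrons therefore lie in the ball $|x|\leq84NL$. We apply \eqref{eq:cut} to the planes $\{x\cdot n=\ell\}$, integrate over $|\ell|\leq84NL$, and average over $n\in S^2$.

The left side is at most $CN^2/L$. For a given configuration, the set of $\ell$ for which the plane separates $x_i$ from $x_j$ and stays at distance at least $2s$ from all electrons has measure at least $|(x_i-x_j)\cdot n|-4sN$. The average of $|x\cdot n|$ is $|x|/2$. By \eqref{eq:VC}, the first term on the right side contributes at least
\[
(\nu-2)\Big(\frac{N(N-1)}4-4sN\av{V_C}_\Psi\Big)\geq(\nu-2)\Big(\frac{N^2}8-\frac N4\Big).
\]
The sum in the last term integrates to at most
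\[
4\sum_{i,j}\av{(1+|x_i-x_j|)^{-1/2}}_\Psi\leq4N+8N\av{V_C}_\Psi^{1/2}\leq12\sqrt A\,N^{3/2}.
\]
Letting $L\to\infty$ we get $(\nu-2)(N^2-2N)\leq96C_s\sqrt A\,N^{3/2}$. This bounds $N$ in terms of $\nu$ and $\alpha_0$, and proves Theorem \ref{clusters}.\qed

\medskip
{\bf Step 4} (Penalizing the fluctuations of the field).
From now on $\nu\geq0$ and $\hbar\leq1$. In this step and the next, $C$ is an absolute constant.

Apply Proposition \ref{prop:loc} with $L=N\hbar^{-2}$, and let $\Omega=\bigcup_iB(y_i,2L)$. Approximating the resulting state in the form norm, we find a finite-dimensional space $\h\subset C_c^\infty(\R^3;\R)$ and a normalized state $\Psi_0$, with electrons in $\Omega$ and phonons in the Fock space $\F(\h)$, such that $\av{\HH}_{\Psi_0}\leq e_N+C\hbar^4$. No estimate below depends on $\dim\h$.

We identify $\F(\h)$ with $L^2(\h,\d\xi)$. As forms on this space,
\[
\phi(f)=\av{\xi,f},\qquad\phi(W)=W_\xi,\qquad H_f=-\Delta_\xi+\tfrac14\|\xi\|^2-\tfrac12\dim\h .
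\]
For $1\leq t\leq2$ and $\sigma\in L^2(\R^3)$ consider the Schr\"odinger operator
\[
\HH_{t,\sigma}=h_\sigma-\hbar\av{\xi,W-\sigma}+t\hbar^2H_f
\]
on $\Omega^N\times\h$, with Dirichlet boundary conditions and the given statistics. Put
\[
e(t)=\inf_\sigma\ \inf\operatorname{spec}\HH_{t,\sigma}.
\]
This function is concave and non-decreasing. By \eqref{eq:weyl}, $\av{\HH_{1,\sigma}}_\Psi=\av{\HH}_{\tilde\Psi}$, where $\tilde\Psi$ is a Weyl transform of $\Psi$. Using $\Psi_0$ as a trial state with $\sigma=0$, together with \eqref{eq:apriori} and $e_N\leq0$, we get
\begin{equation}\label{eq:et}
e_N\leq e(t)\leq e_N+C\hbar^4+C(t-1)N^3 .
\end{equation}
Being an infimum of affine functions and non-decreasing, $e$ is continuous at $t=1$, and hence absolutely continuous on $[1,2]$.

For $t>1$ the infimum over $\sigma$ and the normalized state $\Psi$ is attained. Indeed, by \eqref{eq:apriori}, along a minimizing sequence $\av{T}_\Psi$, $\av{H_f}_{\tilde\Psi}$ and $(t-1)\av{H_f}_\Psi$ are bounded. So is $\|\sigma\|\leq\hbar\av{H_f}_{\tilde\Psi}^{1/2}+\hbar\av{H_f}_\Psi^{1/2}$. The form domain is compactly embedded in $L^2$, and $\sigma\mapsto V_\sigma$ is compact with values in $L^3(\Omega)$. The energy is therefore weakly lower semicontinuous.

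Fix a minimizing pair $(\sigma,\Psi)$ for the given $t>1$. By \eqref{eq:apriori} and \eqref{eq:et},
\begin{equation}\label{eq:T}
\av{T}_\Psi\leq CN^3 .
\end{equation}
Let $\mathbb E$ denote expectation with respect to the probability measure $\|\Psi(\cdot,\xi)\|^2\,\d\xi$, and put
\[
\kappa=\sqrt{t/(t-1)} .
\]

\begin{lemma}\label{lem:gauss}
For every $f\in L^2(\R^3)$,
\begin{equation}\label{eq:gauss}
\mathbb E\,e^{\av{\xi,f}}\leq e^{\kappa\|f\|^2/2}.
\end{equation}
For every unit vector $f\in\h$,
\begin{equation}\label{eq:virial}
\hbar\big\langle\av{\xi,f}\av{f,W-\sigma}\big\rangle_\Psi\leq\kappa\hbar^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f\in\h$ and $\|f\|=1$. Write $\phi=\av{\xi,f}$. For $\lambda\in\R$, the Weyl transformation $a\mapsto a-\lambda f$ turns $\HH_{t,\sigma+\hbar\lambda f}$ into $\HH_{t,\sigma}+(t-1)\hbar^2(\lambda^2-\lambda\phi)$. This operator is therefore at least $e(t)$. Optimizing over $\lambda$ gives, for every normalized $\Phi$,
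\[
\av{\HH_{t,\sigma}-e(t)}_\Phi\geq\tfrac14(t-1)\hbar^2\av{\phi}_\Phi^2 .
\]
Let $\phi_n=\min\{\phi,n\}$ and $\tau\geq0$, and let $\Phi$ be the normalization of $e^{\tau\phi_n/2}\Psi$. Since $\Psi$ is a ground state of $\HH_{t,\sigma}$, the left side is at most $\frac14t\hbar^2\tau^2$. Hence
\[
\frac{\d}{\d\tau}\log\mathbb E\,e^{\tau\phi_n}=\av{\phi_n}_\Phi\leq\av{\phi}_\Phi\leq\kappa\tau .
\]
Integrating in $\tau$ and letting $n\to\infty$ gives \eqref{eq:gauss}. In particular $\mathbb E\phi^2\leq\kappa$.

The energy of $\Psi$ is stationary under dilations of the coordinate $\phi$. This says that the left side of \eqref{eq:virial} equals $t\hbar^2(\frac12\mathbb E\phi^2-2\|\partial_\phi\Psi\|^2)$, which is at most $\kappa\hbar^2$.
\end{proof}

It follows from \eqref{eq:gauss} that, for $p\geq2$ and any Hilbert-Schmidt map $S$,
\begin{equation}\label{eq:moments}
\mathbb E\av{\xi,f}=0,\qquad(\mathbb E|\av{\xi,f}|^p)^{1/p}\leq C\sqrt{\kappa p}\,\|f\|,\qquad\mathbb E\|S\xi\|^2\leq\kappa\|S\|_{HS}^2 .
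\end{equation}

Everything will be reduced to the quantity
\[
I=\hbar\av{W_\xi}_\Psi=\hbar\big\langle\av{\xi,W-\sigma}\big\rangle_\Psi .
\]
We have $e(t)=\av{h_\sigma}_\Psi-I+t\hbar^2\av{H_f}_\Psi$. Trial states with the phonons in the vacuum show that $e(t)\leq\av{h_\sigma}_\Psi$. Also $e'(t)=\hbar^2\av{H_f}_\Psi$ wherever the derivative exists. Together with \eqref{eq:lin}, this gives
\begin{equation}\label{eq:basic}
e'(t)\leq I\quad\text{for a.e. }t,\qquad\qquad0\leq\av{h_\sigma-\E_N}_\Psi\leq I+e(t)-\E_N .
\end{equation}

{\bf Step 5} (A bound for all particle numbers).
Put $p=12+\log(N/\hbar)$, so that $(N^3|\Omega|)^{1/p}\leq C$. Let $\xi'$ be the orthogonal projection of $\xi$ onto an arbitrary subspace $\h'\subset\h$.

\begin{lemma}\label{lem:W}
We have $I\leq C\hbar\sqrt{\kappa p}\,N^{3/2}$. Moreover, if $P$ is an orthogonal projection on $\mathcal H_N$ of rank at most $M$, with range in $H^1$, and $\Phi=(1-P)\Psi$, then
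\begin{equation}\label{eq:QQ}
|\av{\Phi,W_{\xi'}\Phi}|\leq C_{N,M}\sqrt{\kappa p}\,\|(T+1)^{1/2}\Phi\|^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\Lambda=N$ in \eqref{eq:split} and define
\[
Y(x)=N^{-1/2}|\av{\xi',w_x^<}|+N^{1/2}|\av{\xi',z_x}|,\qquad Z=N^{3/p}\|Y\|_{L^p(\Omega)} .
\]
By \eqref{eq:moments}, $\mathbb EY(x)^4\leq C\kappa^2$ and $\mathbb EY(x)^p\leq(C\kappa p)^{p/2}$ for every $x$. Hence $\mathbb EZ^8\leq(\mathbb EZ^p)^{8/p}\leq C(\kappa p)^4$.

Write $Y_i=Y(x_i)$ and $\|\Phi\|_i^2=\|\Phi\|^2+N^{-2}\|\nabla_i\Phi\|^2$. As in \eqref{eq:LY}, any $\Phi$ satisfies
\begin{equation}\label{eq:Y}
|\av{\Phi,V_{\xi'}(x_i)\Phi}|\leq3N^{1/2}\|Y_i\Phi\|\,\|\Phi\|_i\leq3N^{1/2}\|Y_i^2\Phi\|^{1/2}\|\Phi\|^{1/2}\|\Phi\|_i .
\end{equation}
For $u\in H^1_0(\Omega)$, the H\"older and Gagliardo-Nirenberg inequalities and $p\geq12$ give
\[
\int Y^4|u|^2\leq C\|Y\|_{L^p(\Omega)}^4\|u\|^{2-12/p}\|\nabla u\|^{12/p}\leq CZ^4\|u\|\big(\|u\|^2+N^{-2}\|\nabla u\|^2\big)^{1/2}.
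\]
We apply this to $\Psi$ as a function of $x_i$ and integrate over the other variables. The result is
\[
\|Y_i^2\Psi\|^2\leq C\|Z^4\Psi\|\,\|\Psi\|_i\leq C(\kappa p)^2\|\Psi\|_i .
\]
By \eqref{eq:T}, $\sum_i\|\Psi\|_i^{5/4}\leq\sum_i\|\Psi\|_i^2\leq CN$. The first claim now follows from \eqref{eq:Y} with $\h'=\h$.

For the second claim write $P\Psi=\sum_au_a\otimes\eta_a$ with orthonormal $u_a$. Then $|\eta_a(\xi)|\leq\|\Psi(\cdot,\xi)\|$, so
\[
\|Y_i^2u_a\otimes\eta_a\|^2\leq\sup_x\mathbb EY(x)^4\leq C\kappa^2 .
\]
Thus $\|Y_i^2\Phi\|\leq C_{N,M}\kappa p$, and \eqref{eq:Y} gives \eqref{eq:QQ}.
\end{proof}

Since $\sqrt\kappa$ is integrable over $t\in(1,2)$, the lemma and \eqref{eq:basic} show that both $e(2)-e(1)$ and $\E_N-e(2)$ are at most $C\hbar\sqrt p\,N^{3/2}$. Combined with \eqref{eq:et}, this proves \eqref{eq:main3}.

\medskip
{\bf Step 6} (Lower bound for cluster energies).
From now on $N$ is fixed. Constants may depend on $N$, $\nu$ and $q$, but not on $\hbar$, $t$ or $\sigma$. Put $\gamma=|\E_1|/4>0$. The next lemma is similar to an inequality in \cite{AG}.

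\begin{lemma}\label{lem:rank}
For every $\sigma\in L^2(\R^3)$ there is a symmetric Lipschitz function $J:\R^{3N}\to[0,1]$, supported in at most $C$ unit cubes of the integer lattice, such that
\begin{equation}\label{eq:HVZ}
h_\sigma\geq\E_N+2\gamma+J(\tfrac12T-C)J\qquad\text{on }\mathcal H_N .
\end{equation}
Consequently, the spectral projection $P$ of $h_\sigma$ for $(-\infty,\E_N+\gamma]$ has rank at most $M$, where $M$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
If $\|\sigma\|$ is large, \eqref{eq:apriori} allows us to take $J=0$. Otherwise $\|V_\sigma\|_6\leq C$. Call a unit cube of the lattice $\mathbb Z^3$ deep if the $L^6$ norm of $V_\sigma$ on it exceeds $\epsilon$. There are at most $C\epsilon^{-6}$ deep cubes. By Sobolev's inequality on each cube, we can fix $\epsilon$ so that $-\Delta-2V_\sigma\geq-\gamma$ on functions that vanish on the deep cubes.

Let $\vartheta(x)$ be the minimum of $\pi/2$ and $\sqrt{\gamma/N}$ times the distance from $x$ to the deep cubes. We localize each electron with $\cos\vartheta$ and $\sin\vartheta$, at a total cost of at most $\gamma$, and put $J=\prod_i\cos\vartheta(x_i)$. In a term in which $k\geq1$ electrons carry the factor $\sin\vartheta$, the statistics of the other $N-k$ electrons is intact. We drop all repulsion involving those $k$ electrons. By \eqref{eq:lin} and subadditivity, with $\E_0=0$, the energy of such a term is at least
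\[
\E_{N-k}-k\gamma\geq\E_N+3k\gamma\geq\E_N+3\gamma .
\]
In the remaining term we use \eqref{eq:apriori}. This proves \eqref{eq:HVZ}.

If $0\neq u\in\operatorname{Ran}P$, then $\av{Ju,(\frac12T-C)Ju}<0$. By Neumann bracketing on the cubes that support $J$, the dimension of $\operatorname{Ran}P$ is bounded.
\end{proof}

\begin{proposition}\label{prop:cluster}
For $1+\hbar^3\leq t\leq2$,
\begin{equation}\label{eq:sharp}
\av{h_\sigma-\E_N}_\Psi\leq C\kappa\hbar^2\qquad\text{and}\qquad e(t)\leq e_N+C\hbar^2\big(\sqrt{t-1}+\hbar\big).
\end{equation}
Moreover, $e_N\geq\E_N-C\hbar^2$.
\end{proposition}

\begin{proof}
Let $P$ be as in Lemma \ref{lem:rank}, and put
\[
\Phi=(1-P)\Psi,\qquad\theta=\|(T+1)^{1/2}\Phi\|,\qquad g(t)=e(t)-\E_N .
\]
By \eqref{eq:apriori}, $T+1\leq C(h_\sigma-\E_N)$ on the range of $1-P$. So \eqref{eq:basic} gives
\begin{equation}\label{eq:theta}
\theta^2\leq C(I+g).
\end{equation}

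The space
\[
\h'=\{f\in\h:\ PW_fP=0,\ \av{f,\sigma}=0\}
\]
has codimension at most $M^2+1$ in $\h$. Applying \eqref{eq:virial} to an orthonormal basis of its complement, we get
\[
I\leq(M^2+1)\kappa\hbar^2+\hbar\av{W_{\xi'}}_\Psi .
\]
In the last term we insert $\Psi=P\Psi+\Phi$. The part involving only $P\Psi$ vanishes by the choice of $\h'$. Write $P\Psi=\sum_au_a\otimes\eta_a$ as before. The $u_a$ are bounded in $H^1$ by \eqref{eq:apriori}, so \eqref{eq:HS} and \eqref{eq:moments} give
\[
|\av{\Phi,W_{\xi'}P\Psi}|\leq\theta\sum_a\big(\mathbb E\|S_{u_a}\xi'\|^2\big)^{1/2}\leq C\sqrt\kappa\,\theta .
\]
The remaining part is bounded by \eqref{eq:QQ}. By Young's inequality and \eqref{eq:theta},
\begin{align*}
I&\leq C\kappa\hbar^2+C\hbar\sqrt\kappa\,\theta+C\hbar\sqrt{\kappa p}\,\theta^{3/2}\\
&\leq C\kappa\hbar^2(1+\kappa\hbar^2p^2)+\tfrac12(I+g).
\end{align*}
For $t\geq1+\hbar^3$ we have $\kappa\hbar^2p^2\leq C\hbar^{1/2}p^2\leq C$. Hence $I\leq C\kappa\hbar^2+g$.

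By \eqref{eq:basic}, $g'\leq C\kappa\hbar^2+g$ almost everywhere. By \eqref{eq:et} and $e_N\leq\E_N$, we have $g(1+\hbar^3)\leq C\hbar^3$. Since $\int_1^t\kappa\leq C\sqrt{t-1}$, Gronwall's lemma gives $g\leq C\hbar^2$, and therefore $I\leq C\kappa\hbar^2$. Inserting this in \eqref{eq:basic}, and using \eqref{eq:et} at $1+\hbar^3$, we obtain \eqref{eq:sharp}. At $t=2$, \eqref{eq:basic} and \eqref{eq:sharp} give $\E_N\leq e(2)+C\hbar^2\leq e_N+C\hbar^2$.
\end{proof}

{\bf Step 7} (Upper bound and conclusion).
To complete the proof of \eqref{eq:main2} we show that $e_N\leq\E_N-c\hbar^2$. Let $\mathcal P[\psi]\leq\E_N+\epsilon$ with $\epsilon\leq1$, and let $\sigma=\sigma_\psi$. Then $\|\psi\|_{H^1}$ and $\|\sigma\|$ are bounded by \eqref{eq:apriori}.

Let $F$ be the part of $W-\sigma$ with momenta $\Lambda\leq|k|\leq2\Lambda$. As a function of the electron positions with values in $L^2(\R^3)$, $F$ is bounded and has a bounded gradient. An integration by parts shows that $|\av{e^{ikx_i}}_\psi|$ and $|\av{e^{ik(x_i-x_j)}}_\psi|$, $i\neq j$, are at most $C/|k|$. We can thus fix $\Lambda$ so large that
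\[
\av{\|F\|^2}_\psi=\int_{\Lambda\leq|k|\leq2\Lambda}\Big(\big\langle|\textstyle\sum_ie^{ikx_i}|^2\big\rangle_\psi-\big|\av{\textstyle\sum_ie^{ikx_i}}_\psi\big|^2\Big)\frac{\d k}{2\pi^2|k|^2}\geq1 .
\]
We test the operator \eqref{eq:weyl} minus $\E_N$ on $(1+\tau\hbar\,a^*(F))\,\psi\otimes\mathrm{vacuum}$, with $\tau>0$. The result is at most $\epsilon-2\tau\hbar^2+C\tau^2\hbar^2$, and the squared norm of this vector lies between $1$ and $1+C\tau^2$. Fixing a small $\tau$ and letting $\epsilon\to0$ gives $e_N\leq\E_N-c\hbar^2$. Part (ii) of Theorem \ref{main} is proved.

Now let $\nu>2$, and let $N_c$ correspond to $\alpha_0=1$. Iterating Theorem \ref{clusters}, we find for every $N$ and $\hbar\leq1$ a partition with
\begin{equation}\label{eq:partition}
N=\sum_jn_j,\qquad n_j\leq N_c,\qquad e_N=\sum_je_{n_j}.
\end{equation}
Proposition \ref{prop:cluster} and subadditivity give
\[
e_N\geq\sum_j\E_{n_j}-C_\nu N\hbar^2\geq\E_N-C_\nu N\hbar^2 .
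\]
Letting $\hbar\to0$ in \eqref{eq:partition} at fixed $N$, we also find a partition into parts $m_j\leq N_c$ with $\E_N=\sum_j\E_{m_j}$. It has at least $N/N_c$ parts, so for all $\hbar\leq1$,
\[
e_N\leq\sum_je_{m_j}\leq\E_N-c_\nu N\hbar^2 .
\]
This proves \eqref{eq:main1} and completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem 3}

In this section $\mathcal H_N=L^2(\R^{3N})$, and we write $B_N=B^{(N)}_\nu$ and $D=\max_{i,j}|x_i-x_j|$. We use two known results, both for $N\geq2$.
\begin{enumerate}[label=(\alph*)]
\item If $\nu\leq2$, then $\E_N<\E_k+\E_{N-k}$ for $1\leq k<N$. This is due to Lewin \cite{Le}; see also \cite{AG}.
\item If $\nu>2$, there is a constant $c>0$, depending only on $N$ and $\nu$, such that whenever $\delta_N>0$, every normalized $\Psi$ satisfies $\av{D^{-1}}_\Psi\geq c\,(\tilde e_N-\av{\HH}_\Psi)/\delta_N$. This is the bound of Frank, Lieb and Seiringer on the radius of the $N$-polaron \cite[Theorem 3]{FLS}, in our units.
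\end{enumerate}

\medskip
{\bf Step 1} (Upper bound).
Let $\psi$ be a minimizer of $\mathcal P$ and $\sigma=\sigma_\psi$. The eigenvalue $\E_N$ of $h_\sigma$ is isolated by Lemma \ref{lem:rank}, and simple by the Perron-Frobenius theorem. By \eqref{eq:HS}, $K_\psi$ is non-negative and trace class. Perturbation theory gives
\[
\inf\operatorname{spec}h_{\sigma+\lambda f}=\E_N+\lambda^2\av{f,(1-K_\psi)f}+O(\lambda^3),
\]
so $K_\psi\leq1$ by \eqref{eq:lin}.

Let $\h$ be a finite-dimensional space of modes, with projection $\Pi$. Diagonalizing the quadratic form on $L^2(\h,\d\xi)$, we get
\begin{equation}\label{eq:osc}
\inf\operatorname{spec}\Big(H_f-\tfrac14\av{\xi,K_\psi\xi}\Big)=-\tfrac12\Tr\Big(1-\sqrt{1-\Pi K_\psi\Pi}\Big)\geq-b(\psi).
\end{equation}
The inequality follows from the min-max principle, and it becomes an equality in the limit as $\h$ exhausts $L^2(\R^3)$.

For a normalized Schwartz function $\eta$ on $\h$, we test \eqref{eq:weyl} on the state $\eta(\xi)(\psi+\hbar RW_\xi\psi)$. Its normalized energy is
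\[
\E_N+\hbar^2\big\langle H_f-\tfrac14\av{\xi,K_\psi\xi}\big\rangle_\eta+O(\hbar^3).
\]
Hence $e_N\leq\E_N-\hbar^2b(\psi)+o(\hbar^2)$. By subadditivity,
\[
\limsup_{\hbar\to0}\hbar^{-2}(e_N-\E_N)\leq-\sum_jb(\psi_j)
\]
for every cluster decomposition of $N$. In particular, $B_N<\infty$ by \eqref{eq:main2}.

\medskip
{\bf Step 2} (Splitting or compactness).
We prove the lower bound in \eqref{eq:second}, and the existence of cluster decompositions, by induction on $N$. Fix $t\in(1,2]$ and a sequence $\hbar\to0$, and let $(\sigma,\Psi)$ be the minimizing pair from Step 4 of Section 2. It suffices to show that cluster decompositions exist and that, along a subsequence,
\begin{equation}\label{eq:goal}
e_N\geq\E_N-\hbar^2B_N-C\hbar^2\sqrt{t-1}-o(\hbar^2),
\end{equation}
with $C$ independent of $t$.

Suppose first that $N\geq2$ and $\delta_N\leq2(e(t)-e_N)$ along a subsequence. By \eqref{eq:sharp}, for some fixed $k$ and a further subsequence,
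\[
e_N\geq e_k+e_{N-k}-C\hbar^2(\sqrt{t-1}+\hbar).
\]
Letting $\hbar\to0$ gives $\E_N=\E_k+\E_{N-k}$. Cluster decompositions of $k$ and $N-k$ then combine to one of $N$, so $B_N\geq B_k+B_{N-k}$. Now \eqref{eq:goal} follows from the induction hypothesis.

In the remaining case we claim that, for some constants $L_0$ and $c>0$,
\begin{equation}\label{eq:tight}
\|1_{\{D\leq L_0\}}\Psi\|\geq c .
\end{equation}
This is trivial for $N=1$. For $N\geq2$ we have $\delta_N>0$ and $\av{\HH}_{\tilde\Psi}\leq e(t)<e_N+\delta_N/2$, and $\tilde\Psi$ has the same electron distribution as $\Psi$.

If $\nu>2$, then $\av{D^{-1}}_\Psi\geq c$ by (b), while $\av{D^{-2}}_\Psi\leq C$ by Hardy's inequality and \eqref{eq:T}. These two bounds imply \eqref{eq:tight}. If $\nu\leq2$, we apply \eqref{eq:IMS} with the $L$-grid, $L\geq1$, and then \eqref{eq:far}. This gives
\[
\delta_N/2\geq\av{\HH-e_N}_{\tilde\Psi}\geq\delta_N\|1_{\{D>84NL\}}\Psi\|^2-C/L .
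\]
By (a) and \eqref{eq:main2}, $\delta_N$ stays bounded away from zero. So \eqref{eq:tight} follows on taking $L$ large.

Next we show that $\sigma$ converges after translations. By \eqref{eq:sharp}, $\av{h_\sigma-\E_N}_\Psi\to0$. In particular $\|\sigma\|$ is bounded and $(1-P)\Psi\to0$, with $P$ as in Lemma \ref{lem:rank}. Expand $P\Psi=\sum_au_a\otimes\eta_a$ in normalized eigenfunctions of $h_\sigma$. There are at most $M$ terms, so by \eqref{eq:tight} one of them satisfies $\|\eta_a\|\,\|1_{\{D\leq L_0\}}u_a\|\geq c/(2M)$. Call this eigenfunction $u$ and its eigenvalue $\mu$. Then $\mu\to\E_N$ and $\|1_{\{D\leq L_0\}}u\|\geq c/(2M)$.

Let $\zeta=\min\{1,(2-D/L)_+\}$ with $L\geq L_0$. By the eigenvalue equation and \eqref{eq:HVZ},
\[
2L^{-2}\geq\av{\zeta u,(h_\sigma-\mu)\zeta u}\geq\gamma\|\zeta u\|^2-C\|J\zeta u\|^2 .
\]
For a large fixed $L$, the norm $\|J\zeta u\|$ is thus bounded away from zero. The function $J\zeta$ is supported in a bounded number of sets $B(y,L')^N$, with $L'$ fixed. We translate $\Omega$, $\h$, $\sigma$, $\Psi$ and $u$ by a suitable one of the vectors $-y$. Along a subsequence we then have $u\rightharpoonup u_0\neq0$ in $H^1$, $\sigma\rightharpoonup\sigma_0$ in $L^2$, and $\|\sigma\|^2\to m$.

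Since $V_\sigma\to V_{\sigma_0}$ in $L^2_{\rm loc}$, the eigenvalue equation passes to the limit:
\[
\big(h_{\sigma_0}+m-\|\sigma_0\|^2\big)u_0=\E_Nu_0 .
\]
As $h_{\sigma_0}\geq\E_N$ and $m\geq\|\sigma_0\|^2$, we conclude that $m=\|\sigma_0\|^2$. Hence $\sigma\to\sigma_0$ strongly. By \eqref{eq:lin}, $\psi=u_0/\|u_0\|$ is a minimizer of $\mathcal P$ and $\sigma_0=\sigma_\psi$. In particular, $(\psi)$ is a cluster decomposition and $b(\psi)\leq B_N$.

\medskip
{\bf Step 3} (Expansion around the minimizer).
We continue with the case just considered. By \eqref{eq:HS}, $h_\sigma\to h_{\sigma_0}$ in norm as operators from $H^1$ to $H^{-1}$. For small $\hbar$, the operator $h_\sigma$ therefore has a simple lowest eigenvalue $\mu_\hbar\geq\E_N$, separated from the rest of the spectrum by a fixed gap. With a suitable phase, its eigenfunction $\psi_\hbar$ converges to $\psi$ in $H^1$. Its reduced resolvent $R_\hbar$ converges to $R$ in norm as an operator from $H^{-1}$ to $H^1$. Define $K_\hbar$ as in \eqref{eq:K}, with $\psi_\hbar$ and $R_\hbar$ in place of $\psi$ and $R$. By \eqref{eq:HS}, $K_\hbar\to K_\psi$ in trace norm.

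Write $\Psi=\psi_\hbar\otimes\eta+\Phi$, where $\Phi(\cdot,\xi)\perp\psi_\hbar$ for all $\xi$. The $O$ terms below may depend on $t$. The gap, \eqref{eq:apriori} and \eqref{eq:sharp} give $\|(T+1)^{1/2}\Phi\|=O(\hbar)$. Since $t\geq1$ and $\mu_\hbar\geq\E_N$,
\begin{equation}\label{eq:expand}
e(t)-\E_N\geq\av{\Phi,(h_\sigma-\mu_\hbar)\Phi}+\hbar^2\av{\eta,H_f\eta}-\hbar\av{W_\xi}_\Psi .
\end{equation}

Both diagonal parts of $\av{W_\xi}_\Psi$ are $o(\hbar)$. For the part involving $\Phi$, \eqref{eq:QQ} gives the bound $O(\sqrt p\,\hbar^{3/2})$. The other part is $\av{\eta,\phi\,\eta}$ with $\phi=\av{\xi,\sigma_{\psi_\hbar}}$. Since $\mathbb E\phi=0$, it equals $-\av{\Phi,\phi\,\Phi}$, which is bounded in absolute value by $(\mathbb E\phi^4)^{1/4}\|\Phi\|^{3/2}=O(\hbar^{3/2})$.

For the cross term we complete the square at each $\xi$:
\[
\av{\Phi,(h_\sigma-\mu_\hbar)\Phi}-2\hbar\operatorname{Re}\av{\Phi,W_\xi\,\psi_\hbar\otimes\eta}\geq-\frac{\hbar^2}4\int\av{\xi,K_\hbar\xi}|\eta(\xi)|^2\,\d\xi .
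\]
By \eqref{eq:moments} and $|\eta(\xi)|\leq\|\Psi(\cdot,\xi)\|$, replacing $K_\hbar$ by $K_\psi$ costs at most $\kappa\hbar^2\Tr|K_\hbar-K_\psi|=o(\hbar^2)$. Now \eqref{eq:expand}, \eqref{eq:osc} and $\|\eta\|\leq1$ give
\[
e(t)\geq\E_N-\hbar^2b(\psi)-o(\hbar^2).
\]
Together with the second bound in \eqref{eq:sharp}, this proves \eqref{eq:goal}. Letting $t\downarrow1$ and recalling Step 1, we obtain \eqref{eq:second}.

\medskip
{\bf Step 4} (Uniformity in the particle number).
Let $\nu>2$. We consider partitions $(n_j)$ of arbitrary integers into parts at most $N_c$, and call such a partition \emph{optimal} if $\sum_j\E_{n_j}=\E_{\sum n_j}$. We claim that there is an $\hbar_0$, independent of $N$, such that for $\hbar\leq\hbar_0$ every partition satisfying \eqref{eq:partition} is optimal.

Identify a partition with its vector of multiplicities in $\mathbb N_0^{N_c}$. By Dickson's lemma, the set of non-optimal partitions has finitely many minimal elements. For each of these, $\sum_je_{n_j}-e_{\sum n_j}$ has a positive limit as $\hbar\to0$, so it is positive for all $\hbar\leq\hbar_0$ if $\hbar_0$ is small. Every non-optimal partition contains a minimal one. By subadditivity, it then violates \eqref{eq:partition}. This proves the claim.

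Put
\[
\epsilon(\hbar)=\max_{n\leq N_c}\big|\hbar^{-2}(e_n-\E_n)+B_n\big| ,
\]
which tends to zero by \eqref{eq:second}. An optimal partition of $N$ has $\sum_jB_{n_j}\leq B_N$. So for $\hbar\leq\hbar_0$, \eqref{eq:partition} gives
\[
e_N\geq\E_N-\hbar^2B_N-N\hbar^2\epsilon(\hbar).
\]
On the other hand, for fixed $N$ one and the same partition satisfies \eqref{eq:partition} along some sequence $\hbar\to0$. By \eqref{eq:second}, it is optimal and $\sum_jB_{n_j}=B_N$. Subadditivity then gives, for all $\hbar\leq1$,
\[
e_N\leq\E_N-\hbar^2B_N+N\hbar^2\epsilon(\hbar).
\]
This proves \eqref{eq:uniform} and completes the proof of Theorem \ref{second}.\qed

\end{document}
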